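# A two-firm proof of the fast mean-reversion limit for large stochastic volatility portfolios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Kolliopoulos proved that the loss of a large credit portfolio with fast mean-reverting volatility converges in distribution to the loss of a constant volatility portfolio. Their proof uses the method of moments and, for every $m$, a functional limit theorem for $m$ firms. We give a short proof that uses two firms and no compactness. We write down the Brownian motion that drives the limit and compare the two losses on the same probability space. The comparison reduces to four terms with a common limit and signs $+,-,-,+$. The proof also removes the assumption that the two systemic noises are uncorrelated.

## 1. The theorem

We reprove the main theorem of [1], Theorem 2.4, which concerns the large vol-of-vol scaling. The separate small vol-of-vol scaling of [1, Section 3] is not discussed here.

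### The model

Let $W^0,B^0$ be Brownian motions with constant correlation $\rho_3$. Let $W^n,B^n$, $n\ge1$, be further Brownian motions, independent of each other and of $(W^0,B^0)$. The initial values $(x_n,y_n)$ are exchangeable, hence i.i.d. given their de Finetti $\sigma$-field $\mathcal G$. The coefficients $(r_n,p_n)\in\mathbb R\times[0,1)$ are i.i.d. The Brownian motions, the initial values and the coefficients are three independent families.

Fix constants $\kappa,\theta,v,\rho_2$. For $\epsilon>0$, firm $n$ has volatility $H^n_s=h(\sigma^n_s)$, where

$$
d\sigma^n_s=\frac{\kappa}{\epsilon}(\theta-\sigma^n_s)\,ds+\frac{v}{\sqrt\epsilon}\,g(\sigma^n_s)\Big(\rho_2\,dB^0_s+\sqrt{1-\rho_2^2}\,dB^n_s\Big),\qquad \sigma^n_0=y_n .
$$

Its distance to default $X^n$ is the process

$$
Y^n_s=x_n+\int_0^s\Big(r_n-\tfrac12(H^n_u)^2\Big)du+\int_0^sH^n_u\Big(p_n\,dW^0_u+\sqrt{1-p_n^2}\,dW^n_u\Big)
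$$

stopped at its first zero. We usually suppress $\epsilon$ from the notation. The underlying filtration $(\mathcal F_s)$ satisfies the usual conditions, and the initial values and coefficients are $\mathcal F_0$-measurable.

As in [1], the volatility equation is taken to be well posed, so that the firms are conditionally i.i.d. given the common information

$$\mathcal H=\sigma(W^0,B^0)\vee\mathcal G .$$

The *positive recurrence property* assumed in [1] says that, for $\epsilon=1$, each pair of volatility processes satisfies the almost sure ergodic theorem. We need only two instances of it: for $\epsilon=1$, almost surely as $T\to\infty$,

$$
\frac1T\int_0^T(H^1_s)^2\,ds\to a^2,\qquad \frac1T\int_0^TH^1_sH^2_s\,ds\to b^2. \tag{1}
$$

Here $a,b\ge0$ are constants, and $b\le a$ by Cauchy–Schwarz. Put $c_n=p_nb/a$. In the notation of [1],

$$a=\sigma_{2,1},\qquad b=\tilde\sigma,\qquad p_n=\rho_{1,n},\qquad c_n=\tilde\rho_{1,n}.$$

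As there, the definition of $c_n$ presupposes $a>0$.

In the limit model, $X^*$ is the process

$$
x_1+\Big(r_1-\frac{a^2}{2}\Big)s+a\Big(c_1W^0_s+\sqrt{1-c_1^2}\,W^1_s\Big)
$$

stopped at its first zero. For $t\ge0$ and $U\in(0,\infty]$, set

$$
S^\epsilon=\mathbb P\big(X^1_t\in(0,U]\mid\mathcal H\big),\qquad S^*=\mathbb P\big(X^*_t\in(0,U]\mid W^0,\mathcal G\big).
$$

**Theorem A** (Hambly–Kolliopoulos [1, Theorem 2.4]). *Suppose that $h$ is bounded, the positive recurrence property holds, and $\rho_3=0$. Then $S^\epsilon\to S^*$ in distribution as $\epsilon\to0$.*

### The statement proved here

We first write $S^*$ as a function of the common noise. Let $\xi_n=(x_n,r_n,c_n)$, let $\mu$ be the conditional law of $\xi_1$ given $\mathcal G$, and let $\mathbb W$ be Wiener measure. For $\xi=(x,r,c)$ and a continuous path $w$, let $\chi(\xi,w)$ be the indicator that the path

$$s\mapsto x+(r-a^2/2)s+aw_s$$

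is positive on $[0,t]$ and at most $U$ at time $t$. For bounded measurable $F$, define

$$
F^\circ(\xi,w)=\int F\big(\xi,\;cw+\sqrt{1-c^2}\,w'\big)\,\mathbb W(dw').
$$

Then

$$
S^*=\Phi(W^0),\qquad\text{where}\quad \Phi(w)=\int\chi^\circ(\xi,w)\,\mu(d\xi).
$$

**Theorem B.** *Suppose that $h$ is bounded and (1) holds. Let $\rho_3\in[-1,1]$ be arbitrary. For each $\epsilon$ there is an $\mathcal H$-measurable Brownian motion $\beta^0=\beta^{0,\epsilon}$, independent of $\mathcal G$, such that for all $t$ and $U$,*

$$
\mathbb E\,\big|S^\epsilon-\Phi(\beta^0)\big|\to0\qquad\text{as }\epsilon\to0 .
$$

For every $\epsilon$, the pair $(\mu,\beta^0)$ has the law of $(\mu,W^0)$. Hence $\Phi(\beta^0)$ has exactly the law of $S^*$, and **Theorem B implies Theorem A**.

## 2. Earlier work and what is new

To our knowledge, the proof in [1] is the only proof of Theorem A in the literature. It has four stages:

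1. Polynomial approximation reduces the problem to $m$ firms, for every $m$.
2. A continuous mapping argument reduces it to weak convergence in $C([0,t];\mathbb R^m)$.
3. A tightness criterion, a time change and Lévy's modulus of continuity give subsequential limits.
4. The finite-dimensional distributions are identified by conditioning on the volatilities. This is where $\rho_3=0$ is needed.

One could quote the martingale functional central limit theorem in place of stages 3 and 4. That moves the tightness and identification arguments into the citation (see [11]) and leaves stages 1 and 2 in place.

Later work takes other directions. Cozma and Reisinger [2, Section 3.3] propose a pathwise approximation in which the volatility multiplying $dW^0$ is averaged over its idiosyncratic part. They argue informally and test it numerically, for Ornstein–Uhlenbeck factors with default checked only at maturity. Howison, Reisinger, Sircar and Wang [3] construct expansions of the associated Zakai equation and verify their orders numerically. Zitridis [4] proves rates for smooth functionals of conditional slow–fast systems whose common-noise coefficients do not depend on the fast variable.

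**What is new.** The proof below needs no method of moments, no $m$-firm system, no tightness or subsequences, and no weak convergence on path space. After a time change, each firm is driven by an exact Brownian motion, whose law does not depend on $\epsilon$. The remaining error is then a linear operator of norm at most $2$ on one fixed $L^2$ space. It suffices to test this operator on exponentials, and there a single identity finishes the proof.

The same argument gives two conclusions that are not in [1]: the $L^1$ approximation by an explicit constant volatility portfolio, and the case $\rho_3\ne0$.

**Borrowed ideas.** Computing the square of a conditional expectation with two conditionally independent copies goes back to Hoeffding [5]; compare its use for random projections in [6, 7]. The calculation with exponentials of time-changed martingales is modelled on Knight's theorem and its asymptotic form, due to Pitman and Yor [8]. Our process $H^0$ is the analogue of the averaged volatility in [2]. We use no result from [1]–[8].

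## 3. Proof of Theorem B

Besides basic Itô calculus and uniqueness of Fourier transforms, we use three textbook facts. The proof in [1] also uses the first and third.

**(F1) Time change** [9, Theorem V.1.6]. Let $M$ be a continuous local martingale with $M_0=0$ and $\langle M\rangle_\infty=\infty$. Put $\tau_u=\inf\{s:\langle M\rangle_s>u\}$. Then $\beta_u=M_{\tau_u}$ is a Brownian motion independent of $\mathcal F_0$, and $M_s=\beta_{\langle M\rangle_s}$.

**(F2) Exponential martingale.** Let $N$ be a continuous local martingale with $N_0=0$ and $\langle N\rangle_\infty$ bounded by a constant. Put

$$\mathcal E(N)=\exp\big(iN_\infty+\tfrac12\langle N\rangle_\infty\big).$$

Then $\mathbb E[\mathcal E(N)\mid\mathcal F_0]=1$. Indeed, by Itô's formula $\exp(iN+\frac12\langle N\rangle)$ is a local martingale, and it is bounded.

**(F3) No atoms** [10, Sections 2.8 and 3.5]. For $t>0$, the minimum over $[0,t]$ and the value at $t$ of a Brownian motion with drift have atomless laws.

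### Step 1. Three Brownian motions

By Brownian scaling, $(H^1,H^2)$ has the law of the same pair for $\epsilon=1$ run at speed $1/\epsilon$. So (1), symmetry and bounded convergence give, in $L^1$ as $s/\epsilon\to\infty$,

$$
\frac1s\int_0^s(H^n_u)^2\,du\to a^2\quad(n=1,2),\qquad \frac1s\int_0^sH^1_uH^2_u\,du\to b^2. \tag{2}
$$

Define

$$H^0_s=\mathbb E[H^1_s\mid\mathcal H].$$

The increments of $(W^0,B^0)$ after time $s$ are independent of $\mathcal F_s$. Hence $H^0$ is adapted to the filtration generated by $\mathcal G$, $W^0$ and $B^0$, and we take a bounded progressively measurable version.

The firms are i.i.d. given $\mathcal H$. So conditioning $H^1_uH^2_u$ on $\mathcal H$ and firm $n$ gives $H^n_uH^0_u$, and conditioning it on $\mathcal H$ alone gives $(H^0_u)^2$. Since conditioning preserves $L^1$ convergence,

$$
\frac1s\int_0^sH^j_uH^k_u\,du\to b^2\qquad\text{for all } j\in\{0,1\},\ k\in\{0,2\}. \tag{3}
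$$

Set

$$
M^n=\frac1a\int H^n\Big(p_n\,dW^0+\sqrt{1-p_n^2}\,dW^n\Big)\quad(n=1,2),\qquad M^0=\frac1b\int H^0\,dW^0 .
$$

If $b=0$, set $M^0=W^0$ instead. By (2) and (3), in $L^1$ as $s/\epsilon\to\infty$,

$$
\frac{\langle M^j\rangle_s}{s}\to1\quad(j=0,1,2),\qquad
\frac{\langle P,Q\rangle_s}{s}\to c_1c_2\quad\text{for } P\in\{M^1,c_1M^0\},\ Q\in\{M^2,c_2M^0\}. \tag{4}
$$

Indeed, if $b>0$, the four brackets $\langle P,Q\rangle$ are $p_1p_2a^{-2}\int H^jH^k\,du$ with $j,k$ as in (3). If $b=0$, then $c_1=c_2=0$ and the three that involve $M^0$ vanish.

Letting $s\to\infty$ in (4) with $\epsilon$ fixed shows that $\langle M^j\rangle_\infty=\infty$. Let $\beta^j$ and $\tau^j$ be given by (F1). The Brownian motion $\beta^0$ is a function of $M^0$, so it is $\mathcal H$-measurable. It is independent of $\mathcal G\subset\mathcal F_0$.

From now on $\epsilon\to0$. All brackets in (4) are Lipschitz in $s$, with a constant independent of $\epsilon$. Therefore, in probability,

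$$
\langle M^j\rangle_s\to s\ \text{ and }\ \langle P,Q\rangle_s\to c_1c_2s\ \text{ locally uniformly in } s,\qquad \tau^j_u\to u\ \text{ for each } u. \tag{5}
$$

### Step 2. Replace the clock of firm 1 by real time

The theorem is trivial for $t=0$, so let $t>0$. Compare

$$
Y^1_s=x_1+r_1s-\tfrac{a^2}{2}\langle M^1\rangle_s+a\beta^1_{\langle M^1\rangle_s}
\qquad\text{with}\qquad
Z_s=x_1+r_1s-\tfrac{a^2}{2}s+a\beta^1_s .
$$

The process $\beta^1$ is continuous and its law does not depend on $\epsilon$. So (5) gives $\Delta:=\sup_{s\le t}|Y^1_s-Z_s|\to0$ in probability.

The event $\{X^1_t\in(0,U]\}$ equals $\{\min_{[0,t]}Y^1>0,\ Y^1_t\le U\}$. For any $\eta>0$, its indicator differs from $\chi(\xi_1,\beta^1)$ with probability at most

$$
\mathbb P(\Delta>\eta)+\mathbb P\Big(\big|\min_{[0,t]}Z\big|\le\eta\Big)+\mathbb P\big(|Z_t-U|\le\eta\big).
$$

Since $\beta^1$ is independent of $\xi_1$, the last two terms do not depend on $\epsilon$. They tend to $0$ with $\eta$, by (F3) applied conditionally on $\xi_1$. Hence

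$$
S^\epsilon-\mathbb E\big[\chi(\xi_1,\beta^1)\mid\mathcal H\big]\to0\quad\text{in }L^1. \tag{6}
$$

### Step 3. Four terms cancel

For bounded measurable complex $F$, put

$$
D_n=F(\xi_n,\beta^n)-F^\circ(\xi_n,\beta^0)\quad(n=1,2),\qquad R_\epsilon F=\mathbb E[D_1\mid\mathcal H].
$$

The conditional law of $\xi_1$ given $\mathcal H$ is $\mu$, so $\mathbb E[\chi^\circ(\xi_1,\beta^0)\mid\mathcal H]=\Phi(\beta^0)$. By (6), it remains to show that $R_\epsilon\chi\to0$. We show that $R_\epsilon F\to0$ in $L^2$ for every $F$.

For every $\epsilon$, both $(\xi_1,\beta^1)$ and $(\xi_1,\beta^0)$ have the law $\nu=\mathrm{Law}(\xi_1)\otimes\mathbb W$. Also $\|F^\circ\|_{L^2(\nu)}\le\|F\|_{L^2(\nu)}$ by Jensen's inequality. Thus

$$
\|R_\epsilon F\|_{L^2(\mathbb P)}\le2\,\|F\|_{L^2(\nu)} .
$$

It therefore suffices to treat a family of functions $F$ with dense span in $L^2(\nu)$. We take

$$
F(\xi,w)=\phi(\xi)\,e^{i\ell(w)+q/2},\qquad \ell(w)=\sum_u\lambda_uw_u,\qquad q=\sum_{u,u'}\lambda_u\lambda_{u'}(u\wedge u').
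$$

Here $\phi$ is real and bounded, the $\lambda_u$ are real, and $u,u'$ range over a finite set of times. The span is dense: by uniqueness of Fourier transforms, a function orthogonal to it integrates to zero over every cylinder set, and so vanishes.

Under $\mathbb W$, the variable $\ell$ is centred Gaussian with variance $q$. So $F^\circ(\xi,w)=\phi(\xi)\,e^{ic\ell(w)+c^2q/2}$. The martingales

$$N^j_s=\sum_u\lambda_uM^j_{s\wedge\tau^j_u}$$

satisfy $N^j_\infty=\ell(\beta^j)$ and $\langle N^j\rangle_\infty=q$. Therefore

$$
D_n=\phi(\xi_n)\big(\mathcal E(N^n)-\mathcal E(c_nN^0)\big).
$$

Given $\mathcal H$, the variables $D_1$ and $D_2$ are i.i.d. Writing $\psi=\phi(\xi_1)\phi(\xi_2)$, we get

$$
\mathbb E|R_\epsilon F|^2=\mathbb E\big[D_1\overline{D_2}\big]
=\mathbb E\Big[\psi\,\big(\mathcal E(N^1)-\mathcal E(c_1N^0)\big)\,\overline{\big(\mathcal E(N^2)-\mathcal E(c_2N^0)\big)}\Big]. \tag{7}
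$$

Expand the product. Each of the four terms involves some $K\in\{N^1,c_1N^0\}$ and $L\in\{N^2,c_2N^0\}$, and

$$
\mathcal E(K)\,\overline{\mathcal E(L)}=\mathcal E(K-L)\,e^{\langle K,L\rangle_\infty}.
$$

Let $P,Q$ be the corresponding martingales in (4), and let $j,k$ be their superscripts. By (5),

$$
\langle K,L\rangle_\infty=\sum_{u,u'}\lambda_u\lambda_{u'}\,\langle P,Q\rangle_{\tau^j_u\wedge\tau^k_{u'}}\ \longrightarrow\ c_1c_2\,q\quad\text{in probability.}
$$

Since $\langle K\rangle_\infty,\langle L\rangle_\infty\le q$, we have $|\langle K,L\rangle_\infty|\le q$ and $|\mathcal E(K-L)|\le e^{2q}$. The variables $\psi,c_1,c_2$ are $\mathcal F_0$-measurable. Bounded convergence and then (F2) give

$$
\mathbb E\big[\psi\,\mathcal E(K)\overline{\mathcal E(L)}\big]
=\mathbb E\big[\psi\,e^{c_1c_2q}\,\mathcal E(K-L)\big]+o(1)
=\mathbb E\big[\psi\,e^{c_1c_2q}\big]+o(1).
$$

The four terms of (7) thus have the same limit, and their signs are $+,-,-,+$. Hence $\mathbb E|R_\epsilon F|^2\to0$. This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

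## 4. Remarks

**The constant $\tilde\sigma$.** By (3) with $j=k=0$, the constant $\tilde\sigma=b$ is the long-run root mean square of the conditional mean volatility $H^0$. When $b>0$, the portfolio feels the market noise through $\int H^0\,dW^0$. The limit model is accordingly driven by $\beta^0$, which in general differs from $W^0$.

**When $W^0$ itself works.** Under positive recurrence, $s^{-1}\int_0^sH^n_u\,du$ converges in $L^1$ to the stationary mean of $h$, called $\sigma_{1,1}$ in [1]. If $\sigma_{1,1}=\tilde\sigma$, then (3) also holds with $H^0$ replaced by the constant $b$. The proof then runs with $\beta^0=W^0$ and gives $S^\epsilon\to S^*$ in $L^1$.

**Several dates.** The Brownian motion $\beta^0$ does not depend on $t$ or $U$. Theorem B therefore gives joint convergence in distribution for any finite set of pairs $(t,U)$.

## References

[1] B. Hambly and N. Kolliopoulos, Fast mean-reversion asymptotics for large portfolios of stochastic volatility models, *Finance and Stochastics* 24 (2020), 757–794. arXiv:1811.08808.

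[2] A. Cozma and C. Reisinger, Simulation of conditional expectations under fast mean-reverting stochastic volatility models, arXiv:2012.09726.

[3] S. D. Howison, C. Reisinger, R. Sircar and Z. Wang, Asymptotic expansions of evolution equations with fast volatility, preprint, 2023, revised 2024.

[4] A. Zitridis, Homogenization of conditional slow-fast McKean–Vlasov SDEs, arXiv:2308.05874.

[5] W. Hoeffding, The large-sample power of tests based on permutations of observations, *Annals of Mathematical Statistics* 23 (1952), 169–192.

[6] P. Diaconis and D. Freedman, Asymptotics of graphical projection pursuit, *Annals of Statistics* 12 (1984), 793–815.

[7] L. Dümbgen and P. Zerial, On low-dimensional projections of high-dimensional distributions, arXiv:1107.0417.

[8] J. Pitman and M. Yor, Asymptotic laws of planar Brownian motion, *Annals of Probability* 14 (1986), 733–779.

[9] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

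[10] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[11] W. Whitt, Proofs of the martingale FCLT, *Probability Surveys* 4 (2007), 268–302.
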